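\documentclass[12pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{pro}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Reg}{\mathrm{Regret}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\MD}{\widehat{\phi}^{M}_{n,s,h}}
\newcommand{\WD}{\widehat{\phi}^{W}_{n,s,w}}
\newcommand{\done}{\hfill$\blacksquare$}

\title{Distributed Nearest Neighbor Classification\\ with Any Number of Subsamples}
\author{Claude}
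\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distributed nearest neighbor classifier splits $N$ observations in $\mathbb R^d$ into $s$ subsamples and takes a majority vote of the local predictions. Duan, Qiao and Cheng showed that its regret can be made $Q=(\pi/2)^{4/(d+4)}$ times that of the oracle classifier when $s$ grows polynomially more slowly than $N^{2/(d+4)}$, and they concluded that weighted voting tolerates more subsamples. We show that it does not. We prove a regret expansion which, for the standard weights, places no restriction on $s$ and contains a new term caused by tied votes. It follows that the same classifier attains the ratio $Q$ for all diverging $s=o(N^{4/(d+4)})$. We then find the optimal regret, with its constant, below, at and above this threshold. The matching lower bound covers all monotone, label-symmetric rules that use a vanishing fraction of each subsample. Its order holds whenever the leading bias is nonzero, and its constant holds whenever the bias coefficient has no atoms on the decision boundary. Counterexamples show that neither the condition on atoms nor our condition on the weights can be removed.
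\end{abstract}

\section{Introduction}\label{sec:intro}

A nearest neighbor classifier needs its whole training set at prediction time. When the $N$ observations are too many for one machine, or belong to sites that cannot pool them, one can work with $s$ subsamples of size $n=N/s$. Each subsample classifies the query point, and a majority vote decides. Every machine then sends a single bit. We ask how much accuracy is lost in this way, and how large $s$ may be.

The most precise answers so far are due to \citet{DQC18,DQC20}, who built on the regret expansions of \citet{HPS08} and \citet{S12}. They called the procedure M-DNN and expanded its regret for local weights $w_1,\dots,w_n$ satisfying
\begin{equation}\label{eq:old}
\frac{\sum_i w_i^3}{(\sum_i w_i^2)^{3/2}}=o\big(s^{-1/2}(\log s)^{-2}\big).
\end{equation}
With the best such weights the regret is asymptotically
\[
Q=(\pi/2)^{4/(d+4)}
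\]
times that of the oracle, which is the optimal weighted nearest neighbor (OWNN) classifier trained on all the data. Condition \eqref{eq:old} forces each machine to use more than $s$ neighbors. This leads to the limit $s\ll N^{2/(d+4)}$, which those papers describe as sharp. For weighted voting (W-DNN), where each machine sends a real number, their limit is $s\ll N^{4/(d+4)}$.

Other work concerns rates without constants. \citet{QDC19} proved that majority voting keeps the oracle rate under a pointwise smoothness condition, if the number of local neighbors diverges. In the twice differentiable setting considered here their bound is at best $N^{-2/(d+2)}$, whereas the oracle rate is $N^{-4/(d+4)}$. \citet{RK22} obtained minimax rates, up to logarithms, for weighted voting with a fixed number of neighbors. This includes the vote of 1-NN classifiers. \citet{LXS21} studied adaptive weighted voting under H\"older smoothness at most one. They gave a slower upper bound when the subsamples are too small and left its optimality open.

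Our first contribution is an expansion of the regret of M-DNN that does not need \eqref{eq:old} (Theorem \ref{thm:main}). For $k$NN and OWNN weights it holds for every sequence $s\ge1$. It has an extra bias term, which comes from awarding all local ties to the same class. For $k$NN with even $k$ this term does produce a barrier at $N^{2/(d+4)}$. But the OWNN weights on an odd number of neighbors never tie. Hence the classifier of \citet{DQC18}, with its number of neighbors rounded to an odd integer, attains the ratio $Q$ throughout $s=o(N^{4/(d+4)})$ (Corollary \ref{cor:odd}). The admissible number of machines is squared.

Our second contribution is the optimal regret for all $n,s\to\infty$ (Theorems \ref{thm:fixed} and \ref{thm:opt}). Its ratio to the oracle regret is a function of $d$ and of $s/m^*$, where $m^*\asymp N^{4/(d+4)}$ is the number of neighbors used by the oracle. The ratio is $Q$ when $s\ll m^*$ and strictly larger when $s\asymp m^*$. It diverges when $s\gg m^*$, and then the 1-NN rule is optimal. The lower bound requires no regularity of the weights, and the local rule need not be a weighted vote.

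Our third contribution is to show that the remaining hypotheses are needed (Proposition \ref{pro:sharp}). It would be natural to hope that, in the absence of ties, the expansion of \citet{DQC18} and the optimality of $Q$ hold for all weights in Samworth's class and all distributions. Both statements are false.

The main tool is a normal approximation whose error vanishes at the decision boundary (Lemma \ref{lem:normal}). A final vote magnifies an error in the mean of a local vote by $\sqrt s$, so the usual Berry--Esseen bound restricts $s$. The same restriction, and the same factor $\pi/2$, arise for the median of means \citep{MS17}. In classification the labels are fair coins at the decision boundary, and this symmetry can be used. We also borrow from the analysis of Boolean functions: Chow parameters, the Margulis--Russo derivative formula, and the fact that the Chow parameters of a regular threshold function are nearly proportional to its weights \citep{MORS10,OD14}.

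Section \ref{sec:pre} fixes notation. Section \ref{sec:M} gives the expansions for M-DNN, and Section \ref{sec:opt} optimizes over local rules. Section \ref{sec:W} compares the result with W-DNN, and Section \ref{sec:disc} lists open questions. The assumptions and proofs are in the Appendix.

\section{Preliminaries}\label{sec:pre}

Let $(X,Y)\in\mathbb R^d\times\{0,1\}$ have distribution $P$, and let $\bar P$ be the law of $X$. Put $\eta(x)=\PP(Y=1\mid X=x)$ and $\delta(x)=\eta(x)-1/2$. As in \citet{S12}, risk is measured on a compact set $\cR$. If $e(y)$ is the probability that a trained classifier disagrees with the Bayes classifier at $y$, then its regret, or excess risk, is
\[
\Reg=\int_{\cR}2|\delta(y)|\,e(y)\,d\bar P(y).
\]
Throughout, $P$ is fixed and satisfies (A1)--(A4) of Appendix \ref{app:ass}. These are the assumptions of \citet{S12} and \citet{DQC18}. Appendix \ref{app:def} defines a finite measure $\nu$ on the decision boundary $\cS=\{x\in\cR:\delta(x)=0\}$ and a continuous bias coefficient $a(x)$. We write
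\[
B_1=\nu(\cS)/4,\qquad B_2=\int_{\cS}a^2\,d\nu .
\]
Limits are taken along arbitrary sequences with $n\to\infty$. The number $s$, the weights and the local rules may all depend on $n$.

Order a subsample by Euclidean distance to the query point, breaking equal distances at random. Let $\xi_i=2Y_{(i)}-1$ be the label of the $i$th neighbor, coded as $\pm1$. A weight vector $w$ has nonnegative entries summing to one, and $k$ denotes the index of its last nonzero entry. With $\alpha_i=i^{1+2/d}-(i-1)^{1+2/d}$, set
\[
\sigma^2=\sum_i w_i^2,\qquad \rho=\frac{1}{\sigma^3}\sum_i w_i^3,\qquad t=\frac{1}{n^{2/d}}\sum_i\alpha_iw_i .
\]
The weighted nearest neighbor (WNN) classifier predicts class 1 when $\ip w\xi\ge0$.

\begin{pro}[Asymptotic Regret for WNN; \citealp{S12}]\label{pro:S}
For each $\beta\in(0,1/2)$, the regret of WNN is $(B_1\sigma^2+B_2t^2)\{1+o(1)\}$, uniformly over the class $W_{n,\beta}$ of Appendix \ref{app:def}.
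\end{pro}

The OWNN weights on $l$ neighbors are
\[
w_i^*(l)=\frac1l\Big(1+\frac d2-\frac{d\,\alpha_i}{2l^{2/d}}\Big),\qquad 1\le i\le l .
\]
As $l\to\infty$, Riemann sums give
\begin{equation}\label{eq:ownn}
\sum_i w_i^*(l)^2\sim\frac{2(d+2)}{(d+4)\,l},\qquad \sum_i\alpha_iw_i^*(l)\sim\frac{d+2}{d+4}\,l^{2/d}.
\end{equation}
When $B_2>0$, the oracle uses these weights on all $N$ observations with $l\sim m^*$. By Proposition \ref{pro:S} and \eqref{eq:ownn} its regret is asymptotic to $R_N$, where
\begin{equation}\label{eq:oracle}
m^*=\Big\{\frac{d(d+4)}{2(d+2)}\frac{B_1}{B_2}\Big\}^{\frac d{d+4}}N^{\frac4{d+4}},\qquad R_N=\frac{(d+2)B_1}{2m^*}.
\end{equation}

Our expansions use two conditions on the weights, both implied by $w\in W_{n,\beta}$.
\begin{itemize}
\item[(W1)] $\rho\to0$.
\item[(W2)] For some $k_n=o(n)$, we have $\sum_{i>k_n}w_i=o(t)$ and $\sum_{i>k_n}w_i^2=o(\sigma^2)$.
\end{itemize}

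\section{DNN Classifier via Majority Voting}\label{sec:M}

The treatment of ties matters, so we make it part of the definition.

\begin{defi}[Local Rules]
A \emph{local rule} is a function $h:\{-1,1\}^k\to[-1,1]$. A machine using $h$ votes $+1$ with probability $\{1+h(\xi_1,\dots,\xi_k)\}/2$, and $-1$ otherwise. We call $h$ a \emph{$w$-rule} if $h(\xi)=\sgn\ip w\xi$ whenever $\ip w\xi\ne0$. Its \emph{tie imbalance} is $\tau=2^{-k}\sum_\xi h(\xi)$.
\end{defi}

The M-DNN classifier $\MD$ applies $h$ to each of the $s$ independent subsamples and follows the majority of the votes. A tie in this final vote is settled by a fair coin. When $s$ is odd or $s\to\infty$, any other convention for the final vote gives the same results.

\citet{DQC18} award local ties to class 1. For their rule, $\tau$ is the probability that $\ip w\xi=0$ when the labels are fair coins. If ties are impossible, or are settled by a fair coin, then $\tau=0$.

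Let $v_s$ be the second moment of the $\lceil s/2\rceil$th smallest of $s$ independent standard normal variables. Then $v_1=1$, and classically $sv_s\to\pi/2$. Finally, put
\[
D=\frac{\sigma\,k^{1/2+2/d}}{\sum_i\alpha_iw_i}.
\]
This quantity is large only if $w$ has a long tail of very small entries.

\begin{theorem}[Asymptotic Regret for M-DNN]\label{thm:main}
Let $s\ge1$ be any sequence, and let $h$ be a $w$-rule. Suppose that (W1) and (W2) hold and that
\begin{equation}\label{eq:new}
\rho\,\min\{\sqrt s,\,D\}\to0 .
\end{equation}
Then
\begin{equation}\label{eq:main}
\Reg(\MD)=B_1v_s\sigma^2+\int_{\cS}\Big(a(x)\,t+\sqrt{\frac\pi8}\,\sigma\tau\Big)^2d\nu(x)+o\Big(\frac{\sigma^2}s+t^2+\sigma^2\tau^2\Big).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:free}
If $k\sigma^2$ is bounded, then \eqref{eq:new} follows from (W1), whatever $s$ is. Indeed, the first $\lfloor1/(4\sigma^2)\rfloor$ weights sum to at most $1/2$, and $\alpha_i\ge i^{2/d}$. So $\sum_i\alpha_iw_i\ge(4\sigma^2)^{-2/d}/2$ and $D\le C(k\sigma^2)^{1/2+2/d}$. For $k$NN and OWNN weights, the theorem needs only $k\to\infty$ and $k/n\to0$.
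\end{remark}

\begin{remark}
The Berry--Esseen theorem gives $|\tau|\le C\rho$. So if $\rho\sqrt s\to0$, the tie term is negligible, and for $s\to\infty$ the leading part of \eqref{eq:main} is $B_1\pi\sigma^2/(2s)+B_2t^2$. This is Theorem 1 of \citet{DQC18}, without the logarithm in \eqref{eq:old}.
\end{remark}

\begin{remark}\label{rem:even}
Take $k$NN with even $k$ and ties awarded to class 1. Then $\tau\sim\sqrt{2/(\pi k)}$, and for $s\to\infty$ the leading part of \eqref{eq:main} is
\[
\frac{\pi B_1}{2ks}+\int_{\cS}\Big\{a(x)\Big(\frac kn\Big)^{2/d}+\frac1{2k}\Big\}^2d\nu(x).
\]
Unless $a$ is constant on $\cS$, the integral has order $(k/n)^{4/d}+k^{-2}$. The oracle rate then requires $N^{2/(d+4)}\lesssim k\lesssim N^{4/(d+4)}/s$, and hence $s\lesssim N^{2/(d+4)}$. For odd $k$ the term $1/(2k)$ is absent.
\end{remark}

Lemma \ref{lem:ties} shows that the weights $w^*(l)$ cannot tie when $l$ is odd. This gives the following result.

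\begin{corollary}[M-DNN with OWNN Weights]\label{cor:odd}
Suppose that $B_2>0$ and $s=o(N^{4/(d+4)})$. Let $h$ be the $w^*(l)$-rule, where $l$ is odd and $l\sim(sv_s)^{d/(d+4)}m^*/s$. Then
\[
\frac{\Reg(\MD)}{R_N}=(sv_s)^{4/(d+4)}+o(1).
\]
In particular, the ratio tends to $Q$ if $s\to\infty$.
\end{corollary}

Corollary 1(ii) of \citet{DQC18} states that this ratio diverges for $s=N^\gamma$ with $\gamma\ge2/(d+4)$. That statement assumes \eqref{eq:old}, so there is no formal contradiction. Corollary \ref{cor:odd} shows that the divergence is caused by the assumption and is not a limitation of majority voting.

Once $s$ reaches the order of $m^*$, each machine should use a bounded number of neighbors. The weights then enter only through the voting power that they give each neighbor. For a local rule $h$, define
\[
c_i=2^{-k}\sum_\xi h(\xi)\xi_i,\qquad \bar\alpha_i=\Big(1+\frac2d\Big)\frac{\Gamma(i+2/d)}{\Gamma(i)},\qquad I(h)=\sum_ic_i,\qquad J(h)=\sum_i\bar\alpha_ic_i .
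\]
The $c_i$ are the Chow parameters, or Banzhaf indices, of $h$. They are nonnegative when $h$ is nondecreasing in each label.

\begin{defi}[Fair Rules]
A local rule is \emph{fair} if it is a convex combination of odd, nondecreasing functions $\{-1,1\}^k\to\{-1,1\}$.
\end{defi}

Every weighted vote with ties settled by a fair coin is fair. To see this, pick $j$ with $w_j>0$ and average the two rules $\sgn(\ip w\xi\pm\epsilon\xi_j)$ for small $\epsilon>0$.

\begin{theorem}[Asymptotic Regret for a Fixed Local Rule]\label{thm:fixed}
Let $h$ be a fixed fair rule, with $I=I(h)$ and $J=J(h)$. As $n,s\to\infty$,
\[
\Reg(\MD)=\frac{B_1}{sI^2}+\frac{B_2J^2}{I^2n^{4/d}}+o\big(s^{-1}+n^{-4/d}\big).
\]
\end{theorem}

For example, $k$NN with odd $k$ has $I=k\,2^{1-k}\binom{k-1}{(k-1)/2}$ and $J/I=\Gamma(k+1+2/d)/k!$.

\section{Optimal Local Rules for Majority Voting}\label{sec:opt}

In this section $B_2>0$, and we write $\lambda=s/m^*$. By \eqref{eq:oracle},
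\begin{equation}\label{eq:obj}
\frac1{R_N}\Big(\frac{B_1}{sI^2}+\frac{B_2J^2}{I^2n^{4/d}}\Big)=\frac1{I^2}\Big\{\frac2{(d+2)\lambda}+\frac{d(d+4)}{(d+2)^2}\,\lambda^{4/d}J^2\Big\}.
\end{equation}
Let $\cQ(\lambda)$ be the infimum of the right side over all nondecreasing local rules with $I>0$, on any finite number of labels. It depends only on $d$ and $\lambda$. We say that $a$ \emph{has no atoms} if $\nu(a=r)=0$ for every real $r$.

\begin{theorem}[Optimal M-DNN]\label{thm:opt}
Suppose that $B_2>0$ and $n,s\to\infty$.

\noindent(i) The function $\cQ$ is continuous, and $\cQ(\lambda)>Q$ for every $\lambda>0$. Moreover,
\[
\lim_{\lambda\to0}\cQ(\lambda)=Q,\qquad \cQ(\lambda)\sim\frac{d(d+4)}{(d+2)^2}\,\Gamma(2+2/d)^2\lambda^{4/d}\quad\text{as }\lambda\to\infty .
\]
The infimum defining $\cQ(\lambda)$ is attained by a fair rule which, for some $\theta>\bar\alpha_1$, equals the sign of $\sum_i(\theta-\bar\alpha_i)_+\xi_i$ whenever this sum is nonzero.

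\noindent(ii) The relation $\Reg(\MD)\sim\cQ(\lambda)R_N$ holds for the rule of Corollary \ref{cor:odd} if $\lambda\to0$, for the minimizer at $\lambda_0$ given in (i) if $\lambda\to\lambda_0\in(0,\infty)$, and for the 1-NN rule if $\lambda\to\infty$.

\noindent(iii) Every sequence of fair rules on $k=o(n)$ labels satisfies
\[
\liminf\frac{\Reg(\MD)}{\cQ(\lambda)R_N}\ge\frac{\nu(a\ne0)}{2\nu(\cS)}>0 .
\]
The lower limit is at least $1$ if $a$ has no atoms, or if $k=O(1+1/\lambda)$, or if $\lambda\to\infty$.
\end{theorem}

\begin{corollary}[Sharp Bound on the Number of Subsamples]\label{cor:sharp}
Suppose that $B_2>0$ and $n,s\to\infty$, and consider fair rules on $o(n)$ labels.

\noindent(i) M-DNN can attain the rate $N^{-4/(d+4)}$ if and only if $s=O(N^{4/(d+4)})$.

\noindent(ii) If $a$ has no atoms, then M-DNN can attain $\limsup\Reg(\MD)/R_N\le Q$ if and only if $s=o(N^{4/(d+4)})$.
\end{corollary}

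\begin{remark}\label{rem:lecam}
When $d=1$ the set $\cS$ is finite, so $a$ has atoms. The proof still shows that distributions on which a rule does better are exceptional, as in Le Cam's theory of superefficiency. For each sequence of fair rules on $o(n)$ labels there is a countable set $E\subset\mathbb R$, not depending on $P$, such that the ratio in (iii) has upper limit at least $1$ whenever $\nu(a\in E)=0$.
\end{remark}

The next result shows that \eqref{eq:new} cannot be weakened to a small constant bound, and that the hypothesis on atoms cannot be deleted. Both examples are ordinary weighted votes. An even number of near neighbors share almost all the weight, and many farther neighbors serve only to break their ties.

\begin{pro}[Necessity of the Hypotheses]\label{pro:sharp}
In both parts below, the weights admit no ties and lie in $W_{n,\beta}$ for some $\beta>0$.

\noindent(i) For every $P$ with $B_2>0$ and every $\zeta>0$, there are weights and $s\to\infty$ such that $\rho\min\{\sqrt s,D\}\to\zeta$ and
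\[
\liminf\frac{\Reg(\MD)}{B_1v_s\sigma^2+B_2t^2}\ge\big(1+\zeta\sqrt{2/\pi}\big)^2 .
\]

\noindent(ii) For $d=3$, there are a distribution with $B_2>0$, a sequence of pairs $(n,s)$ with $s\asymp N^{2/7}$, and weights such that $\limsup\Reg(\MD)/R_N<1$.
\end{pro}

In (ii), majority voting beats even the oracle. The example has $a=0$ on most of $\cS$, and there the far neighbors reduce the variance without adding bias.

\section{Asymptotic Comparison with Weighted Voting}\label{sec:W}

The W-DNN classifier $\WD$ predicts class 1 when the average of $\ip w\xi$ over the subsamples is nonnegative. To compare the two schemes for large $s$, we extend Theorem 3 of \citet{DQC18} to weights that need not satisfy (W1). Put $\bar t=n^{-2/d}\sum_i\bar\alpha_iw_i$.

\begin{theorem}[Asymptotic Regret for W-DNN]\label{thm:W}
If (W2) holds and $n,s\to\infty$, then
\[
\Reg(\WD)=B_1\frac{\sigma^2}s+B_2\bar t^{\,2}+o\Big(\frac{\sigma^2}s+\bar t^{\,2}\Big).
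\]
\end{theorem}

We always have $\bar t\ge\Gamma(2+2/d)\,n^{-2/d}$, with equality for the 1-NN rule. So when $B_2>0$, W-DNN also loses the oracle rate as soon as $s/N^{4/(d+4)}\to\infty$. In that range the two schemes have the same optimal regret, namely $B_2\Gamma(2+2/d)^2n^{-4/d}\{1+o(1)\}$. Weighted voting can therefore improve the constant, but not the order of the number of machines.

\section{Discussions}\label{sec:disc}

Several questions remain. Condition \eqref{eq:new} is sharp in terms of $\rho$, $s$ and $D$, but we have not characterized the weights for which \eqref{eq:main} holds. For bounded $s$ we have the expansion and Corollary \ref{cor:odd}, but no lower bound over all fair rules. Our lower bounds also exclude asymmetric rules, whose tie term can cancel part of the bias (Remark \ref{rem:even}), and rules that use negative weights or the distances themselves. Unequal subsample sizes and more than two classes are natural next cases.

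\bigskip
\begin{center}\large APPENDIX\end{center}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\Roman{subsection}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelemma}{A.\arabic{lemma}}

\subsection{Assumptions (A1)--(A4)}\label{app:ass}

Let $P_j$ be the law of $X$ given $Y=j$, and let $\pi_j=\PP(Y=j)$.

(A1) $\cR$ is a compact $d$-dimensional submanifold of $\mathbb R^d$, with boundary $\partial\cR$.

(A2) $\cS\ne\emptyset$. On some open set $U_0\supset\cS$, the laws $P_0$ and $P_1$ have twice continuously differentiable densities $f_0$ and $f_1$. For some open $U\supset\cR$, the function $\eta$ is continuous at each point of $U\setminus U_0$.

(A3) $\|X\|$ has a finite moment of some positive order. There is $c>0$ such that $\bar P(B_r(x))\ge cr^d$ for all $x\in\cR$ and all small $r$, where $B_r(x)$ is the ball of radius $r$ about $x$.

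(A4) The gradient $\nabla\eta$ does not vanish on $\cS$, and the gradient of $\eta|_{\partial\cR}$ does not vanish on $\cS\cap\partial\cR$.

Put $\bar f=\pi_0f_0+\pi_1f_1$. By (A3), $\bar f>0$ on $\cR\cap U_0$. So $\eta=\pi_1f_1/\bar f$ is $C^2$ near $\cS$, and $\eta$ is continuous at every point of $\cR$.

\subsection{Definitions and Notation}\label{app:def}

With $a_d$ the volume of the unit ball and $\nabla^2$ the Laplacian, define
\[
d\nu=\frac{\bar f}{\|\nabla\eta\|}\,d\mathrm{Vol}^{d-1}\ \text{ on }\cS,\qquad a=\frac{\nabla\eta\cdot\nabla\bar f/\bar f+\nabla^2\eta/2}{(d+2)(a_d\bar f)^{2/d}}\ \text{ near }\cS .
\]
Then $a$, $B_1$ and $B_2$ agree with the quantities in \citet{S12}. The class $W_{n,\beta}$ consists of the weights for which, with $k_n=\lceil n^{1-\beta}\rceil$,
\[
\max\{\sigma^2,t^2\}\le n^{-\beta},\qquad \max\Big\{\rho,\ \frac1t\sum_{i>k_n}w_i,\ \frac1{\sigma^2}\sum_{i>k_n}w_i^2\Big\}\le\frac1{\log n}.
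\]

In the proofs, $C$ and $c$ are positive constants that may change from line to line, and $\kappa=1+2/d$. The variable $Z$ is standard normal, with distribution function $\Phi$ and density $\varphi$, and $\Psi=2\Phi-1$. For $\mu\in[-1,1]^k$, $\E_\mu$ denotes expectation over independent signs $\xi_i$ with means $\mu_i$, and $H(\mu)=\E_\mu h(\xi)$. We extend $H$ to $\mathbb R^k$ by truncating each coordinate to $[-1,1]$. At a query point $y$, we write $M(y)$ for the mean of one vote and $p(y)$ for the probability that the final prediction is class 1.

The lemmas are collected in Appendix \ref{app:lem}. Two of them introduce notation used throughout. Lemma \ref{lem:labels} provides uniform order statistics $V_i$, given which the labels are independent with means $\mu_i$. Thus $M(y)=\E H(\mu)$. We put $b_i=\kappa V_i^{2/d}$. Lemma \ref{lem:regret} provides, for $x\in\cS\setminus\partial\cR$ and small $r$, a point $x^r\in\cR$ with $\delta(x^r)=r$ that tends to $x$ as $r\to0$.

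\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Let $\Delta=\sigma/\sqrt s+t+\sigma|\tau|$. We have $\sigma\le\rho\to0$ by the Cauchy--Schwarz inequality, and $t\le\kappa(k_n/n)^{2/d}+o(t)$ by (W2). Hence $\Delta\to0$. Step 1 expands the mean vote, Step 2 bounds the error probability, and Step 3 finds its limit on the scale $\Delta$.

\medskip
\noindent{\it Step 1}: Let $\delta_n\to0$. We show that, uniformly over $y\in\cR$ with $\delta=\delta(y)\in[-\delta_n,\delta_n]$,
\begin{equation}\label{eq:M}
M(y)=\tau+\Psi\Big(\frac{2\{\delta+a(y)t\}}\sigma\Big)+o\Big(\frac{|\delta|+\Delta}\sigma\Big).
\end{equation}
By compactness these points approach $\cS$, so Lemma \ref{lem:labels} gives $|\mu_i|\le2|\delta|+Cb_i$. Since $t\le\kappa(k/n)^{2/d}$, we have $\sigma\sqrt k\le\kappa D$. Therefore
\begin{equation}\label{eq:norms}
\E\sum_iw_i|\mu_i|\le C(|\delta|+t),\qquad \E\|\mu\|\le C\sqrt k\,\big\{|\delta|+(k/n)^{2/d}\big\}\le CD\,\frac{|\delta|+t}\sigma ,
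\end{equation}
where $\mu=(\mu_1,\dots,\mu_k)$.

Use Lemma \ref{lem:labels}(d) for $i\le k_n$ and (W2) for $i>k_n$. This gives $\E\sum_iw_i|\mu_i-2\delta-2a(y)b_i|=o(t)$. Also $\E|\ip wb-t|=o(t)$ by Lemma \ref{lem:labels}(a), because $\max_iw_i\to0$ and $t\ge n^{-2/d}$ make any fixed number of terms negligible. Thus
\begin{equation}\label{eq:mean}
\E\big|\ip w\mu-2\{\delta+a(y)t\}\big|=o(t).
\end{equation}

Put $u=w/\sigma$ and fix $\epsilon\in(0,1/10]$. For large $n$ we have $\rho\le\epsilon^3$. By (W2) and Lemma \ref{lem:labels}(a), $\sum_iu_i^2\mu_i^2\le\epsilon$ outside an event of probability at most $e^{-cn}=o(t)$. Apply Lemma \ref{lem:normal} off that event and take expectations. By \eqref{eq:norms} and the inequality $1\le\sqrt s\,\Delta/\sigma$,
\[
\big|M(y)-\tau-\E\Psi(\ip u\mu)\big|\le C\big(\epsilon+\epsilon^{-1}\rho\min\{\sqrt s,D\}\big)\frac{|\delta|+\Delta}\sigma+o(t).
\]
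Now \eqref{eq:M} follows from \eqref{eq:new} and \eqref{eq:mean}, since $\Psi$ is Lipschitz and $\epsilon$ is arbitrary.

\medskip
\noindent{\it Step 2}: We show that for large $n$,
\begin{equation}\label{eq:dom}
e(y)\le C\big(\Delta/|\delta(y)|\big)^4\qquad\text{for all }y\in\cR\setminus\cS .
\end{equation}
Take $\delta=\delta(y)>0$; the other sign is treated in the same way. By Lemma \ref{lem:labels}(c),
\begin{equation}\label{eq:split}
\ip w\xi\ge\delta-C\ip wb+\ip w{\xi-\mu}.
\end{equation}
The last two terms have $L^8$ norms $O(t)$ and $O(\sigma)$, by the Minkowski and Hoeffding inequalities. So there is $C_1$ with $4\PP(\ip w\xi\le0)\le\{C_1(\sigma+t)/\delta\}^8$. If $\delta\ge2C_1(\sigma+t)$, then Lemma \ref{lem:vote} gives
\[
e(y)\le\Big\{\frac{C_1(\sigma+t)}\delta\Big\}^{4s}\le16^{1-s}\Big\{\frac{C_1(\sigma+t)}\delta\Big\}^4\le C\Big(\frac{\sigma+t}{\sqrt s\,\delta}\Big)^4\le C\Big(\frac\Delta\delta\Big)^4 .
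\]

Next suppose that $C_2\Delta\le\delta<2C_1(\sigma+t)$, where $C_2\ge4C_1$. Then $\delta\le4C_1\sigma\to0$, so \eqref{eq:M} applies. For a large enough constant $C_2$ it gives
\[
M(y)\ge\Psi(2\delta/\sigma)-C\Delta/\sigma-o(\delta/\sigma)\ge c\,\delta/\sigma .
\]
Lemma \ref{lem:vote} now yields $e(y)\le\exp(-cs\delta^2/\sigma^2)\le\exp(-c\delta^2/\Delta^2)$. For $\delta<C_2\Delta$, the bound \eqref{eq:dom} is trivial.

\medskip
\noindent{\it Step 3}: It suffices to prove \eqref{eq:main} along subsequences on which $s$ is constant or diverges, $t/\Delta$ and $\sigma\tau/\Delta$ converge, $\Delta/\sigma\to\omega\in[0,\infty]$, and $\sqrt s\,\Delta/\sigma\to\theta\in[1,\infty]$. Put
\[
\beta_x=\lim\frac{a(x)t+\sqrt{\pi/8}\,\sigma\tau}\Delta .
\]
Fix $x\in\cS\setminus\partial\cR$ and $z\ne-\beta_x$, and let $y=x^{z\Delta}$. We find a random variable $T_x$ such that $p(y)\to\PP(T_x<z)$.

If $\omega=\infty$, then \eqref{eq:mean} shows that $\ip w\xi/\Delta\to2(z+\beta_x)$ in probability. Each vote equals $\sgn(z+\beta_x)$ with probability tending to one. By Markov's inequality, so does the majority. Here $T_x=-\beta_x$.

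Now let $\omega<\infty$. For $r=O(\Delta/\sigma)$, the mean value theorem gives
\[
\Psi(r+\sqrt{\pi/2}\,\tau)=\Psi(r)+\tau+O(|\tau|\Delta/\sigma).
\]
Since $|\tau|\le C\rho\to0$, \eqref{eq:M} becomes
\begin{equation}\label{eq:M2}
M(y)=\Psi\big(2(z+\beta_x)\Delta/\sigma\big)+o(\Delta/\sigma).
\end{equation}
If $s$ is constant, then $\omega>0$, and each vote is $+1$ with limiting probability $\Phi(2\omega(z+\beta_x))$. Hence $T_x=-\beta_x+Z_s^*/(2\omega)$, where $Z_s^*$ is the median of $s$ independent standard normal variables. For even $s$, it is one of the two middle values chosen at random. If $s\to\infty$, then \eqref{eq:M2} gives $\sqrt s\,M(y)\to\sqrt{8/\pi}\,\theta(z+\beta_x)$, also when $\theta=\infty$. By Lemma \ref{lem:vote}, $T_x=-\beta_x+\sqrt{\pi/8}\,Z/\theta$.

In every case $\E T_x^2=\beta_x^2+\lim v_s\sigma^2/(4\Delta^2)$. Lemma \ref{lem:regret} and \eqref{eq:dom} give \eqref{eq:main}. \done

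\subsection{Proofs of Corollary \ref{cor:odd} and Theorem \ref{thm:fixed}}

In Corollary \ref{cor:odd} we have $l\to\infty$ and $l/n\asymp m^*/N\to0$, and $\tau=0$ by Lemma \ref{lem:ties}. Theorem \ref{thm:main}, Remark \ref{rem:free}, \eqref{eq:ownn} and \eqref{eq:oracle} give
\[
\frac{\Reg(\MD)}{R_N}\sim\frac4{d+4}\cdot\frac{sv_s}{ls/m^*}+\frac d{d+4}\Big(\frac{ls}{m^*}\Big)^{4/d}\sim(sv_s)^{4/(d+4)} .
\]

For Theorem \ref{thm:fixed}, put $\Delta=s^{-1/2}+n^{-2/d}$ and pass to a subsequence on which $n^{-2/d}/\Delta$ converges. Here $H(0)=0$ and $I\ge1$. Lemmas \ref{lem:labels} and \ref{lem:bool}(a) give
\[
M(x^{z\Delta})=\ip c{\E\mu}+O(\E\|\mu\|^2)=2Iz\Delta+2a(x)Jn^{-2/d}+o(\Delta).
\]
By Lemma \ref{lem:vote}, $p(x^{z\Delta})\to\PP(T_x<z)$ for almost every $z$, where
\[
T_x=\lim\frac1\Delta\Big\{-\frac{a(x)J}{In^{2/d}}+\frac Z{2I\sqrt s}\Big\}.
\]
It remains to check \eqref{eq:dom}. Let $\delta=\delta(y)>0$. Since $0\le\partial_iH\le1$, Lemmas \ref{lem:labels}(c) and \ref{lem:bool}(b) give $M(y)\ge H(\delta\one)-Cn^{-2/d}\ge\delta-C\Delta$. So $e(y)\le\exp(-s\delta^2/8)$ for $\delta\ge2C\Delta$. The case $\delta<0$ is symmetric, and Lemma \ref{lem:regret} completes the proof. \done

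\subsection{Proof of Theorem \ref{thm:opt}(i) and (ii)}

\noindent{\it Step 1: Attainment.} For $\theta>\bar\alpha_1$, let $h_\theta(\xi)=\sgn\sum_i(\theta-\bar\alpha_i)_+\xi_i$, with $\sgn0=0$. This rule is fair. Every nondecreasing $h$ has $c_i\ge0$, so
\[
\theta I(h)-J(h)\le\sum_i(\theta-\bar\alpha_i)_+c_i\le\E_0\Big|\sum_i(\theta-\bar\alpha_i)_+\xi_i\Big|,
\]
with equality for $h_\theta$. On a bounded range of $\theta$ there are finitely many such sums, each piecewise linear in $\theta$. So $h_\theta$ is piecewise constant in $\theta$, with locally finitely many pieces, and its one-sided limits $h_{\theta\pm}$ also give equality.

The number $I(h_\theta)$ is a subgradient of the convex function $\theta\mapsto\max_h\{\theta I(h)-J(h)\}$, so it is nondecreasing. It equals $1$ for $\theta$ close to $\bar\alpha_1$. It is unbounded, because $I$ is unbounded over the $k$NN rules. Hence, given $h$ with $I(h)\ge1$, there are $\theta$ and a convex combination $h'$ of $h_{\theta-}$ and $h_{\theta+}$ with $I(h')=I(h)$. Then $J(h')\le J(h)$. If $I(h)<1$, the 1-NN rule gives a smaller value in \eqref{eq:obj}, since always $J/I\ge\bar\alpha_1$.

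We may therefore restrict the infimum to these combinations. Their pairs $(I,J)$ form a locally finite polygonal curve. Along it \eqref{eq:obj} is continuous, and it tends to infinity with $I$ by Lemma \ref{lem:bool}(c). So the infimum is attained.

\medskip
\noindent{\it Step 2: $\cQ(\lambda)>Q$.} Put $l=(\pi/2)^{d/(d+4)}/\lambda$ and $\theta=\kappa l^{2/d}$. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit Poisson process on $(0,\infty)$, so that $\kappa\E\Gamma_i^{2/d}=\bar\alpha_i$. With independent fair signs $\xi_i$, set $W=\sum_i(\theta-\kappa\Gamma_i^{2/d})_+\xi_i$. For every nondecreasing $h$,
\[
\theta I-J\le\sum_ic_i\,\E(\theta-\kappa\Gamma_i^{2/d})_+=\E\{h(\xi)W\}\le\E|W| .
\]
The variance of $W$ is $\varsigma^2=\int_0^l(\theta-\kappa v^{2/d})^2dv=8\theta^2l/\{(d+2)(d+4)\}$. For $r>0$,
\[
\E\cos(rW)=\exp\Big[-\int_0^l\big\{1-\cos\big(r(\theta-\kappa v^{2/d})\big)\big\}dv\Big]>e^{-r^2\varsigma^2/2}.
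\]
As in \citet{H81}, we use the formula $\E|W|=\frac2\pi\int_0^\infty\{1-\E\cos(rW)\}r^{-2}dr$. It gives $\E|W|<\sqrt{2/\pi}\,\varsigma$.

Write the right side of \eqref{eq:obj} as $(A+BJ^2)/I^2$. By the Cauchy--Schwarz inequality,
\[
\theta^2I^2\le(\E|W|+J)^2\le(A+BJ^2)\big\{(\E|W|)^2/A+1/B\big\}.
\]
The last factor does not depend on $h$. Therefore
\[
\frac1{\cQ(\lambda)}<\frac{2\varsigma^2}{\pi A\theta^2}+\frac1{B\theta^2}=\frac4{d+4}\cdot\frac{2\lambda l}\pi+\frac d{d+4}(\lambda l)^{-4/d}=\frac1Q .
\]

\medskip
\noindent{\it Step 3: Limits.} The ratio $\cQ(\lambda')/\cQ(\lambda)$ lies between $\lambda/\lambda'$ and $(\lambda'/\lambda)^{4/d}$, so $\cQ$ is continuous. The behavior as $\lambda\to\infty$ follows from $J/I\ge\bar\alpha_1=\Gamma(2+2/d)$, with equality for the 1-NN rule.

As $\lambda\to0$, take the $w^*(l)$-rule with odd $l\sim(\pi/2)^{d/(d+4)}/\lambda$, and let $u=w^*(l)/\sigma$. Let $g\in\mathbb R^l$ be either $\one$ or $(\bar\alpha_i)_{i\le l}$. In both cases $\|g\|=O(\ip ug)$ by \eqref{eq:ownn}. Apply Lemma \ref{lem:normal} to $\mu=rg$ with $\epsilon=\rho^{1/3}$, divide by $r$, and let $r\downarrow0$. This gives $\ip cg\sim\sqrt{2/\pi}\,\ip ug$. Hence $I\sim\sqrt{2/\pi}/\sigma$ and $J/I\sim\sum_i\alpha_iw_i^*(l)$. By \eqref{eq:ownn}, the value of \eqref{eq:obj} tends to $Q$.

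This proves (i). Part (ii) follows from (i), Corollary \ref{cor:odd} and Theorem \ref{thm:fixed}. \done

\subsection{Proofs of Theorem \ref{thm:opt}(iii) and Corollary \ref{cor:sharp}}

We split the neighbors into a near group and a far group. The mean vote is almost linear in the label means of the near group, and the far group shifts it in the direction of the bias.

Put $\Delta=\max\{N^{-2/(d+4)},n^{-2/d}\}$, so that $\Delta^2\asymp\cQ(\lambda)R_N$ by part (i). Define
\[
k_0=n\Delta^{d/2}=\max\{N^{4/(d+4)}/s,\,1\},\qquad q=\sqrt{k_0}\,\Delta=\max\{s^{-1/2},n^{-2/d}\}\to0 .
\]
Let $L=\log(1/q)$ and $K=\lceil Lk_0\rceil$. Then $K/n\le2Lq^{d/2}\to0$. By adding unused labels we may assume that $k>K$. One prime denotes the first $K$ coordinates of a vector, and two primes denote the rest.

The function $\bar h(\xi')=H(\xi',0)$ is a nondecreasing local rule with Chow parameters $c'$. Let $I=I(\bar h)$ and $J=J(\bar h)$, and set
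\[
A_0=\frac{I\Delta}q=\frac I{k_0^{1/2}},\qquad A_1=\frac J{qn^{2/d}}=\frac J{k_0^{1/2+2/d}},\qquad \Lambda=q\sqrt s\ge1,\qquad G(r)=\frac{\E H(0,2rb'')}q .
\]
The function $G$ is odd and nondecreasing on $\mathbb R$. By Lemma \ref{lem:bool}(c), $A_1\ge cA_0^{1+4/d}$. None of $A_0$, $A_1$, $\Lambda$ and $G$ depends on $P$.

\medskip
\noindent{\it Step 1: Linearization.} We show that for fixed real $z$, $r_1$ and $r$,
\begin{equation}\label{eq:lin}
q^{-1}\E H(2z\Delta\one+2r_1b',\,2rb'')=\{1+o(1)\}G(r)+2A_0z+\{2+o(1)\}A_1r_1+o(1).
\end{equation}
The vector $g=2z\Delta\one+2r_1b'$ satisfies
\[
\E\|g\|^2\le CK\{\Delta^2+(K/n)^{4/d}\}\le CL^{1+4/d}q^2=o(q).
\]
Given $b$, let $\tilde h(\xi')=H(\xi',2rb'')$, with Chow parameters $\tilde c$. By Lemma \ref{lem:bool}(a),
\[
H(g,2rb'')=H(0,2rb'')+\ip{\tilde c}g+O(\|g\|^2).
\]
By monotonicity, $\tilde h-\bar h$ has the sign of $r$ everywhere. It is bounded by $2$ and has mean $H(0,2rb'')$ under $\E_0$. Bessel's inequality therefore gives $\|\tilde c-c'\|^2\le2|H(0,2rb'')|$. Consequently
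\[
\E|\ip{\tilde c-c'}g|\le\big\{2q|G(r)|\,\E\|g\|^2\big\}^{1/2}=o(q)\{1+|G(r)|\}.
\]
Finally, $\E\ip{c'}g=2Iz\Delta+\{2+o(1)\}r_1Jn^{-2/d}$ by Lemma \ref{lem:labels}(a). This proves \eqref{eq:lin}.

\medskip
\noindent{\it Step 2: Comparison with the mean vote.} For each constant $C'>0$,
\begin{equation}\label{eq:far}
\PP(b_{K+1}\le C'\Delta)\le\binom n{K+1}\Big(\frac{Ck_0}n\Big)^{K+1}\le\Big(\frac{eC}L\Big)^L=o(q).
\end{equation}
Fix $x\in\cS\setminus\partial\cR$, $z\in\mathbb R$ and $r<r_2<a(x)$, and let $y=x^{z\Delta}$. By Lemma \ref{lem:labels}(a) and (b), we have $\mu_i\ge2z\Delta+2r_2b_i$ for all $i\le k$, outside an event of probability at most $e^{-cn}=o(q)$. By \eqref{eq:far}, outside a further event of probability $o(q)$, this implies $\mu_i\ge2rb_i$ for all $K<i\le k$. Monotonicity of $H$ and \eqref{eq:lin} now give
\begin{equation}\label{eq:sand}
M(x^{z\Delta})/q\ge\{1+o(1)\}G(r)+2A_0z+\{2+o(1)\}A_1r+o(1),\qquad r<a(x).
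\end{equation}
The reverse inequality holds for $r>a(x)$, by the same argument. By Lemma \ref{lem:vote},
\begin{equation}\label{eq:p}
p(x^{z\Delta})=\Phi\big(\Lambda M(x^{z\Delta})/q\big)+o(1).
\end{equation}

\medskip
\noindent{\it Step 3: Excluding degenerate limits.} It suffices to treat subsequences on which $\Reg(\MD)/\Delta^2$ is bounded. By compactness and Helly's selection theorem, we may assume that $A_0$, $A_1$, $\Lambda$ and every $G(r)$ converge in $[-\infty,\infty]$. We mark the limits with a star, and claim that $0<A_0^*<\infty$ and $A_1^*<\infty$.

Since $B_2>0$, we may suppose by symmetry that $\nu(a>0)>0$. Consider $x$ with $a(x)>0$, and fix $r\in(0,a(x))$. In each of the following cases, \eqref{eq:sand} and \eqref{eq:p} give $\liminf e(x^{z\Delta})\ge1/2$ for all $z<0$. By Lemma \ref{lem:regret}, this contradicts the boundedness of $\Reg(\MD)/\Delta^2$.
\begin{itemize}
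\item $A_1^*=\infty$. Then $A_0=o(A_1)$, so $M(x^{z\Delta})/q\to\infty$. This case includes $A_0^*=\infty$.
\item $A_0^*=0$ and $\Lambda^*<\infty$. Then $\liminf M(x^{z\Delta})/q\ge0$.
\item $A_0^*=0$ and $\Lambda^*=\infty$. Then $q=\Delta$ eventually. By \eqref{eq:far} and Lemma \ref{lem:bool}(b),
\[
\E H(\Delta\one,2rb'')\ge H(\Delta\one,\Delta\one)-o(q)\ge q-o(q).
\]
So \eqref{eq:lin} with $z=1/2$ and $r_1=0$ shows that $G^*(r)\ge1$. Hence $\liminf M(x^{z\Delta})/q\ge1$.
\end{itemize}

\medskip
\noindent{\it Step 4: Conclusion.} Put $\beta_x=a(x)A_1^*/A_0^*$ and $\varsigma=1/(2\Lambda^*A_0^*)\in[0,\infty)$. Applying the definition of $\cQ$ to $\bar h$, we get
\begin{equation}\label{eq:target}
\int_{\cS}(\beta_x^2+\varsigma^2)\,d\nu=\lim\frac1{\Delta^2}\Big(\frac{B_1}{sI^2}+\frac{B_2J^2}{I^2n^{4/d}}\Big)\ge\limsup\frac{\cQ(\lambda)R_N}{\Delta^2}.
\end{equation}

Let $a(x)>0$. Drop the nonnegative term $G(r)$ from \eqref{eq:sand} and let $r\uparrow a(x)$. Then $\liminf e(x^{z\Delta})\ge\PP(-\beta_x+\varsigma Z<z)$ for almost every $z<0$. Therefore
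\[
\int2|z|\liminf e(x^{z\Delta})\,dz\ge\E(\beta_x+\varsigma Z)_+^2\ge\beta_x^2+\varsigma^2/2 .
\]
The same final bound holds when $a(x)<0$. Together with Lemma \ref{lem:regret} and \eqref{eq:target}, this proves the first assertion of (iii). If $\lambda\to\infty$, then $\Lambda^*=\infty$ and $\varsigma=0$, so the same argument gives the constant $1$.

Now suppose that $G^*$, viewed as a map into $[-\infty,\infty]$, is continuous at $a(x)$. The two versions of \eqref{eq:sand} give
\[
M(x^{z\Delta})/q\to2A_0^*(z+\tilde\beta_x),\qquad \tilde\beta_x=\beta_x+\frac{G^*(a(x))}{2A_0^*}.
\]
As $G^*$ is odd and nondecreasing, $|\tilde\beta_x|\ge|\beta_x|$. By \eqref{eq:p}, the inner integral in Lemma \ref{lem:regret} equals $\tilde\beta_x^2+\varsigma^2$, which may be infinite and is at least $\beta_x^2+\varsigma^2$.

So the lower limit is at least $1$ along our subsequence whenever $\nu(a\in E)=0$, where $E$ is the countable set of discontinuities of $G^*$. This condition holds if $a$ has no atoms. It also holds if the original rule uses $O(1+1/\lambda)=O(k_0)$ labels, since then $G\equiv0$ for large $n$. This proves (iii). A subsequence on which $A_0$, $A_1$, $\Lambda$ and $G$ converge can be chosen without reference to $P$, which proves Remark \ref{rem:lecam}.

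\medskip
In Corollary \ref{cor:sharp}, necessity follows from Theorem \ref{thm:opt}(i) and (iii). For sufficiency, use $w^*(l)$ with $l$ the least odd integer exceeding $(\pi/2)^{d/(d+4)}/\lambda$. If $\lambda$ is bounded, then every subsequence has a further subsequence on which either $\lambda\to0$, or $\lambda\asymp1$ and $l$ is constant. Corollary \ref{cor:odd} applies in the first case and Theorem \ref{thm:fixed} in the second. \done

\subsection{Proof of Proposition \ref{pro:sharp}}

Let $l$ be even and $k>l$ be odd. Take weights proportional to $1$ for $i\le l$ and to $2^{-n}$ for $l<i\le k$. The rule $h$ follows the majority of the first $l$ labels. If these tie, it follows the majority of the other $k-l$. So $\ip w\xi$ never vanishes. In both parts $n^c\le l<k\le n^{1-c}$ for some $c>0$. Hence $w\in W_{n,\beta}$ for small $\beta$, and
\[
\sigma\sim\rho\sim l^{-1/2},\qquad t\sim(l/n)^{2/d},\qquad D\sim(k/l)^{1/2+2/d}.
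\]

\noindent{\it Part (i)}: Take $l\sim n^{1/(d+5)}$ and $s=\lceil n^{4/d}\rceil$. Choose $k$ with $(k/l)^{1/2+2/d}\sim\zeta\sqrt l$. Then $\rho D\to\zeta$, $\rho\sqrt s\to\infty$ and $l\ll k\ll l^2$. Stirling's formula gives
\[
c_i\sim\sqrt{\frac2{\pi l}}\quad(i\le l),\qquad c_i\sim\sqrt{\frac2{\pi l}}\sqrt{\frac2{\pi k}}\quad(l<i\le k).
\]
Since $\sum_{i\le j}\bar\alpha_i\sim j^{1+2/d}$, we get $I\sim\sqrt{2l/\pi}$ and $J/I\sim(1+\zeta\sqrt{2/\pi})\,l^{2/d}$.

At $y=x^{zt}$ we have $\E\|\mu\|^2\le Ck(k/n)^{4/d}\le Cl^{2+8/d}n^{-4/d}=o(It)$. By Lemmas \ref{lem:labels} and \ref{lem:bool}(a),
\[
M(x^{zt})=2It\big\{z+a(x)(1+\zeta\sqrt{2/\pi})+o(1)\big\}.
\]
Since $\sqrt s\,It\to\infty$, Lemmas \ref{lem:regret} and \ref{lem:vote} give $\liminf\Reg(\MD)/t^2\ge B_2(1+\zeta\sqrt{2/\pi})^2$. The claim follows because $v_s\sigma^2=o(t^2)$.

\medskip
\noindent{\it Part (ii)}: Let $X$ be uniform on the ball of radius $2$ in $\mathbb R^3$, and let $\cR$ be the unit ball. Let $\delta(x)$ be a smooth function of the first coordinate, with $|\delta|<1/2$ and exactly two zeros, both simple, at $-1/2$ and $1/2$. Take it affine near $-1/2$, and with nonzero second derivative at $1/2$. Then (A1)--(A4) hold, and $\cS$ consists of two discs $\cS_0$ and $\cS_1$, with $a=0$ on $\cS_0$ and $a\ne0$ on $\cS_1$. By choosing the two slopes we can make $\epsilon=\nu(\cS_1)/\nu(\cS)$ as small as we like.

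Let $s=l\to\infty$. Put $\Delta=\sqrt{\pi/8}/l$ and $F=\nu(\cS)\Delta^2=\pi B_1/(2ls)$. Choose $n$ so that $B_2(l/n)^{4/3}\sim3F/4$, and take $k\sim l^{9/4}$. Then $n\asymp l^{5/2}$, $s\asymp N^{2/7}$ and $k\Delta^2\to\infty$. From \eqref{eq:oracle} we obtain $ls/m^*\to(5\pi/28)^{3/7}$, so
\begin{equation}\label{eq:124}
R_N/F\to(5/\pi)(5\pi/28)^{3/7}>1.24 .
\end{equation}

Let $M_0$ be the mean vote of the $l$NN rule with ties settled by a fair coin. By \eqref{eq:M}, $\sqrt s\,M_0(x^{z\Delta})\to z+\beta_x$, where $\beta_x=\lim a(x)t/\Delta$ and $\int\beta_x^2\,d\nu=3\nu(\cS)/4$. The difference $|M-M_0|$ is at most the probability that the first $l$ labels tie. Near $\cS$ and for large $n$, this is at most $C_0/\sqrt l$ by the Berry--Esseen theorem, with $C_0$ an absolute constant.

Step 2 of Appendix \ref{app:main}, applied with the $l$NN weights, proves \eqref{eq:dom} for $h$. Indeed, its first half does not depend on how ties are broken. Its second half allows an extra error in $M$ of order $\Delta/\sigma\asymp l^{-1/2}$.

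Let $x\in\cS_0$ and $z\ne0$. Outside an event of probability at most $e^{-cn}$, we have $\mu_1=\dots=\mu_k=2z\Delta$ exactly at $x^{z\Delta}$. The first $l$ labels then tie with probability asymptotic to $\sqrt{2/(\pi l)}$. Since $k\Delta^2\to\infty$, the majority of the others equals $\sgn z$ with probability tending to one. Thus $\sqrt s\,M(x^{z\Delta})\to z+\sqrt{2/\pi}\,\sgn z$. The inner integral in Lemma \ref{lem:regret} is
\[
\E\big(|Z|-\sqrt{2/\pi}\big)_+^2\le\operatorname{Var}|Z|=1-2/\pi .
\]

For $x\in\cS_1$, the limit points of $\sqrt s\,M(x^{z\Delta})$ are within $C_0$ of $z+\beta_x$. So the inner integral is at most
\[
\E(Z-\beta_x+C_0)_+^2+\E(\beta_x-Z+C_0)_+^2\le\E(|Z-\beta_x|+2C_0)^2\le\beta_x^2+C(1+|\beta_x|),
\]
with $C$ absolute. Lemma \ref{lem:regret} and the Cauchy--Schwarz inequality give
\[
\limsup\Reg(\MD)/F\le1-2/\pi+3/4+C\sqrt\epsilon .
\]
For small $\epsilon$ this is less than $1.2$, and \eqref{eq:124} completes the proof. \done

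\subsection{Proof of Theorem \ref{thm:W}}

Put $\Delta=\sigma/\sqrt s+\bar t$, and note that $\bar t\asymp t$. Average \eqref{eq:split} over the subsamples. The averages of its last two terms have $L^4$ norms $O(\bar t)$ and $O(\sigma/\sqrt s)$. Markov's inequality gives \eqref{eq:dom}.

At $y=x^{z\Delta}$, write $\ip w\xi=\ip w\mu+\ip w{\xi-\mu}$. By Lemma \ref{lem:labels} and (W2), the first term has mean $2z\Delta+2a(x)\bar t+o(\bar t)$ and variance $O(\bar t^{\,2})$. Its average over the subsamples is therefore $2z\Delta+2a(x)\bar t+o_P(\Delta)$. The second term has mean zero, variance $\sum_iw_i^2\E(1-\mu_i^2)\sim\sigma^2$, and fourth moment $O(\sigma^4)$. By Lyapunov's theorem its average, multiplied by $\sqrt s/\sigma$, is asymptotically standard normal.

Along any subsequence on which $\bar t/\Delta$ converges, Lemma \ref{lem:regret} now applies with $T_x=\lim\{-a(x)\bar t+\sigma Z/(2\sqrt s)\}/\Delta$. \done

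\subsection{Lemmas}\label{app:lem}

The first two lemmas are variants of the bias calculation and the boundary integration in \citet{S12}.

\begin{lemma}\label{lem:labels}
For each $y\in\cR$ there are uniform order statistics $V_1<\dots<V_n$, given which the labels $\xi_i$ are independent with means $\mu_i=g_y(V_i)$, for a deterministic function $g_y$. With $b_i=\kappa V_i^{2/d}$, the following hold.

\noindent(a) $\E V_i^r\le C_r(i/n)^r$ for $r>0$, and $\E b_i=\bar\alpha_in^{-2/d}\{1+O(1/n)\}$ uniformly in $i$. As $i\to\infty$, we have $\bar\alpha_i\sim\alpha_i\sim\kappa i^{2/d}$ and $\sup_{n\ge i}\E|n^{2/d}b_i/\alpha_i-1|\to0$. If $k=o(n)$ and $v>0$ is fixed, then $\PP(V_k>v)\le e^{-cn}$ for large $n$.

\noindent(b) For $y$ in a fixed neighborhood of $\cS$, $\mu_i=2\delta(y)+2b_i\{a(y)+\varepsilon_y(V_i)\}$. Here $\varepsilon_y(v)$ is uniformly bounded and tends to zero as $v\to0$, uniformly in $y$.

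\noindent(c) For all $y\in\cR$, $|\mu_i-2\delta(y)|\le|\delta(y)|+Cb_i$.

\noindent(d) If $k=o(n)$, then $\E|\mu_i-2\delta(y)-2a(y)b_i|=o((i/n)^{2/d})$, uniformly in $i\le k$ and in $y$ as in (b).
\end{lemma}

\noindent{\it Proof.} Apply the probability integral transform to $\|X-y\|$, randomized at atoms, to obtain a uniform variable $V$. Put $g_y(v)=\E(2Y-1\mid V=v)$. Ordering the subsample by $V$ orders it by distance, which gives the first claim.

The variable $V_i$ has the Beta$(i,n+1-i)$ law, so $\E V_i^r=\Gamma(i+r)\Gamma(n+1)/\{\Gamma(i)\Gamma(n+1+r)\}$. This gives the moment statements in (a). The variable $nV_i/i$ has mean $n/(n+1)$, variance at most $1/i$, and bounded moments of each order. This gives the convergence in $L^1$. The last claim of (a) is a binomial tail bound.

For (b), consider the function $(\eta-\eta(y))\bar f$. By Taylor's theorem, its average over the sphere of radius $r$ about $y$ is
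\[
\frac{r^2}{2d}\big(\bar f\,\nabla^2\eta+2\nabla\eta\cdot\nabla\bar f\big)(y)+o(r^2).
\]
The average of $\bar f$ is $\bar f(y)+o(1)$, and $v=\bar P(B_r(y))\sim a_d\bar f(y)r^d$. These estimates are uniform on a compact neighborhood of $\cS$. The ratio of the two averages is $g_y(v)/2-\delta(y)$, and it equals $\kappa a(y)v^{2/d}+o(v^{2/d})$. For $v$ bounded away from zero, use $|g_y|\le1$.

Near $\cS$, (c) follows from (b). On the rest of $\cR$, $|\delta|$ is bounded below. By (A3) and the continuity of $\eta$, $g_y(v)\to2\delta(y)$ uniformly on $\cR$ as $v\to0$. So (c) holds for small $v$, and for the other $v$ after enlarging $C$. Part (d) follows from (a) and (b), by splitting on the event $V_k\le v$ for a small fixed $v$. \done

\begin{lemma}\label{lem:regret}
Let $r\mapsto x^r$ be the flow of $\nabla\eta/\|\nabla\eta\|^2$ started at $x\in\cS$, so that $\delta(x^r)=r$. For any sequence of classifiers and any positive $\Delta\to0$,
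\[
\liminf\frac{\Reg}{\Delta^2}\ge\int_{\cS}\int_{\mathbb R}2|z|\liminf e(x^{z\Delta})\,dz\,d\nu(x).
\]
If \eqref{eq:dom} holds, then the reverse inequality holds with upper limits on both sides. If $p(x^{z\Delta})\to\PP(T_x<z)$ for almost every $z$, then the inner integral equals $\E T_x^2$. The set $\cS\cap\partial\cR$ is $\nu$-null.
\end{lemma}

\noindent{\it Proof.} By (A4), $\cS\cap\partial\cR$ is empty or a manifold of dimension $d-2$, so it is null. Let $\cS'$ be the set of points within a small distance of $\cS$ at which $\eta=1/2$. For small $r_0$, the map $(x,r)\mapsto x^r$ is a $C^1$ diffeomorphism on $\cS'\times(-r_0,r_0)$. By compactness, its image contains all $y\in\cR$ with $|\delta(y)|<r_0$ once $r_0$ is small enough. Its Jacobian is bounded and continuous, and equals $1/\|\nabla\eta(x)\|$ at $r=0$.

Let $j(x,r)$ be this Jacobian multiplied by $\bar f(x^r)\one\{x^r\in\cR\}$. Then
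\[
\frac{\Reg}{\Delta^2}=\int_{\cS'}\int_{|z|<r_0/\Delta}2|z|\,e(x^{z\Delta})\,j(x,z\Delta)\,dz\,d\mathrm{Vol}^{d-1}(x)+\frac1{\Delta^2}\int_{\cR\cap\{|\delta|\ge r_0\}}2|\delta|\,e\,d\bar P .
\]
For $x\notin\partial\cR$, we have $j(x,z\Delta)\to\one\{x\in\cS\}\bar f(x)/\|\nabla\eta(x)\|$. Fatou's lemma gives the lower bound. Under \eqref{eq:dom}, the last term is $O(\Delta^2)$ and the first integrand is at most $C\min\{|z|,|z|^{-3}\}$, so the reverse Fatou lemma applies. Finally,
\[
\int_0^\infty2z\,\PP(T_x\ge z)\,dz+\int_{-\infty}^02|z|\,\PP(T_x<z)\,dz=\E T_x^2 .
\]
This proves the lemma. \done

\begin{lemma}\label{lem:vote}
Consider $s$ independent votes in $\{-1,1\}$ with mean $M$. If $M\ge0$, their sum is nonpositive with probability at most
\[
(1-M^2)^{s/2}\le\min\big\{e^{-sM^2/2},\,(4p_-)^{s/2}\big\},\qquad p_-=(1-M)/2 .
\]
As $s\to\infty$, the majority is $+1$ with probability $\Phi(\sqrt s\,M)+o(1)$, uniformly in $M$, however ties are broken.
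\end{lemma}

\noindent{\it Proof.} The first claim is Chernoff's bound. The second follows from it when $|M|>s^{-1/4}$, and from the Berry--Esseen theorem otherwise. \done

\medskip
We use the Berry--Esseen theorem in its usual form. For a sum of independent variables with total variance $\varsigma^2$, the distribution function differs from that of the normal law with the same mean and variance by at most $C\varsigma^{-3}$ times the sum of the third absolute central moments.

\begin{lemma}\label{lem:normal}
Let $u\in[0,1]^k$ be a unit vector, and put $\rho=\sum_iu_i^3$. Let $h$ be a local rule that equals $\sgn\ip u\xi$ whenever $\ip u\xi\ne0$. Let $0<\epsilon\le1/10$ and $\mu\in[-1,1]^k$ satisfy $\rho\le\epsilon^3$ and $\sum_iu_i^2\mu_i^2\le\epsilon$. Then, with an absolute constant $C$,
\[
\big|H(\mu)-H(0)-\Psi(\ip u\mu)\big|\le C\epsilon\sum_iu_i|\mu_i|+\frac{C\rho}\epsilon\min\{1,\|\mu\|\}.
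\]
\end{lemma}

\noindent{\it Proof.} Put $S=\ip u\xi$ and $r=\rho/\epsilon$. Note that $u_i\le\epsilon$ and $\rho\le r\le\epsilon^2$. Let $\chi(v)=\max\{-1,\min\{1,v/r\}\}$, and write $h=\chi(S)+f$. Then $|f|\le\one\{|S|<r\}$. We follow both parts along the path $\theta\mu$, for $0\le\theta\le1$.

\smallskip
{\it The smooth part.} Let $F(\mu)=\E_\mu\chi(S)$ and $S_i=S-u_i\xi_i$. Since $F$ is affine in each coordinate,
\[
\partial_iF(\theta\mu)=\tfrac12\E_{\theta\mu}\{\chi(S_i+u_i)-\chi(S_i-u_i)\}=\frac1{2r}\int_{-u_i}^{u_i}\PP_{\theta\mu}(|S_i+v|<r)\,dv .
\]
For $|v|\le u_i$, the variable $S_i+v$ has mean $\theta\ip u\mu+O(\epsilon)$ and variance in $[1-2\epsilon,1]$. The Berry--Esseen theorem gives
\[
\PP_{\theta\mu}(|S_i+v|<r)=2r\{\varphi(\theta\ip u\mu)+O(\epsilon)\}+O(\rho).
\]
As $\rho=r\epsilon$, we obtain $\partial_iF(\theta\mu)=2u_i\{\varphi(\theta\ip u\mu)+O(\epsilon)\}$. Multiply by $\mu_i$, sum over $i$ and integrate over $\theta$. This gives
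\[
F(\mu)-F(0)=\Psi(\ip u\mu)+O(\epsilon)\sum_iu_i|\mu_i| .
\]

\smallskip
{\it The remainder.} Since $u_i^2\le0.01$, we can split the indices into sets $E_1$ and $E_2$ with $\sum_{i\in E_j}u_i^2\ge0.4$ for $j=1,2$. Under $\PP_{\theta\mu}$, each sum $\sum_{i\in E_j}u_i\xi_i$ has variance at least $0.3$. By the Berry--Esseen theorem, it lies in any given interval of length $2r$ with probability at most $Cr$. Hence
\begin{equation}\label{eq:slab}
\E_{\theta\mu}\big(|f|\ \big|\ \xi_i,\ i\in E_j\big)\le Cr,\qquad j=1,2 .
\end{equation}
In particular $|\E_\mu f-\E_0f|\le Cr$. For $\theta<1$, differentiating the product measure gives
\[
\frac d{d\theta}\E_{\theta\mu}f=\E_{\theta\mu}\{f\,(L_1+L_2)\},\qquad L_j=\sum_{i\in E_j}\frac{\mu_i\xi_i}{1+\theta\mu_i\xi_i}.
\]
The summands of $L_j$ are independent, with mean zero and variance $\mu_i^2/(1-\theta^2\mu_i^2)$. By \eqref{eq:slab}, $\E_{\theta\mu}|fL_j|\le Cr\|\mu\|(1-\theta^2)^{-1/2}$. This bound is integrable over $\theta\in[0,1)$, so $|\E_\mu f-\E_0f|\le Cr\|\mu\|$ as well. \done

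\begin{lemma}\label{lem:bool}
Let $h$ be a local rule.

\noindent(a) $\|c\|\le1$, and $|H(\mu)-H(0)-\ip c\mu|\le3\|\mu\|^2$ for all $\mu\in\mathbb R^k$.

\noindent(b) If $h$ is fair, then $H$ is odd and nondecreasing, and $H(r\one)\ge r$ for $0\le r\le1$. In particular $I(h)\ge1$.

\noindent(c) If $h$ is nondecreasing, then $J(h)\ge C^{-1}I(h)^{1+4/d}$, where $C$ depends only on $d$.
\end{lemma}

\noindent{\it Proof.} On the cube, $H(\mu)=\sum_A\hat h(A)\prod_{i\in A}\mu_i$, where $\sum_A\hat h(A)^2\le1$ by Parseval's identity and $\hat h(\{i\})=c_i$. If $\|\mu\|\le1$, the terms with $|A|\ge2$ contribute at most $(e^{\|\mu\|^2}-1-\|\mu\|^2)^{1/2}\le\|\mu\|^2$. If $\|\mu\|>1$, the left side in (a) is at most $2+\|\mu\|\le3\|\mu\|^2$.

The inequality in (b) is due to \citet{MS56}. By linearity it suffices to treat rules with values $\pm1$. Then $F(r)=H(r\one)$ satisfies $F(0)=0$, and $F'(r)$ is the expected number of pivotal labels. The Efron--Stein inequality gives $1-F^2\le(1-r^2)F'$. Hence $\operatorname{artanh}F(r)\ge\operatorname{artanh}r$ on $[0,1)$.

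For (c), since $\|c\|\le1$, the first $j=\lfloor I^2/4\rfloor$ Chow parameters sum to at most $I/2$. So $J\ge\bar\alpha_{j+1}I/2\ge C^{-1}I^{1+4/d}$. \done

\begin{lemma}\label{lem:ties}
If $l$ is odd, then $\ip{w^*(l)}\xi\ne0$ for all $\xi\in\{-1,1\}^l$, in every dimension $d$.
\end{lemma}

\noindent{\it Proof.} By a theorem of \citet{B40}, the positive roots $j^{1/d}$ of the positive integers $j$ that are divisible by no $d$th power of a prime are linearly independent over $\mathbb Q$. Let $\ell$ be the $\mathbb Q$-linear functional on their span that maps each of them to $1$.

For $i\ge1$, write $i^2=g_i^d\,j$ with $j$ of this form and $g_i$ a positive integer. Then $\ell(i^{2/d})=g_i$, and $g_i$ is odd when $i$ is odd. So $\ell(i^{1+2/d})=ig_i$ has the parity of $i$, and every $\ell(\alpha_i)$ is an odd integer. It follows that
\[
\ell\big(2l^{1+2/d}w_i^*(l)\big)=(d+2)g_l-d\,\ell(\alpha_i)
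\]
is an even integer for each $i\le l$. A tie would mean that some of the weights sum to $1/2$. The corresponding numbers $2l^{1+2/d}w_i^*(l)$ would then sum to $l^{1+2/d}$. This is impossible, because $\ell(l^{1+2/d})=lg_l$ is odd. \done

\end{document}
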